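\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\g}{\mathfrak g}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
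\DeclareMathOperator{\sech}{sech}

\title[Asymptotic completeness for charge transfer models]{A short proof of asymptotic completeness for one-dimensional charge transfer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Moutinho proved asymptotic completeness and dispersive estimates for one-dimensional matrix Schr\"odinger equations with several moving potentials, allowing unstable modes and threshold resonances. We give a short, self-contained proof of their results. One Neumann series decomposes arbitrary data into one-potential waves, uniquely and with all the required bounds. One linear ordinary differential equation then yields the wave operators together with their completeness. The relative velocities need to be large only in comparison with the growth rates of the unstable modes.
\end{abstract}

\maketitle
\tableofcontents

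\section{Introduction}

\subsection{Background}
Linearizing a one-dimensional nonlinear Schr\"odinger equation at a sum of $m\geq2$ solitons leads to the charge transfer model
\begin{equation}\label{CTM}\tag{CTM}
i\partial_t\psi=H_0\psi+\sum_{\ell=1}^mV_\ell(t)\psi,\qquad H_0=-\sigma_3\partial_x^2,\qquad \psi(0)\in L^2(\R,\mathbb C^2).
\end{equation}
Here $V_\ell(t)$ is a non-self-adjoint matrix potential travelling along $y_\ell(t)=y_\ell+v_\ell t$. Asymptotic completeness says that every solution is the sum of a dispersive wave and of discrete modes carried by the potentials.

For self-adjoint models this goes back to Yajima \cite{Y}; see also Graf \cite{G}. Rodnianski, Schlag and Soffer \cite{RSS} treated matrix models in dimension at least three, where the dispersive decay is integrable in time. In dimension one, Perelman \cite{P} handled two fast generic potentials. Chen and Moutinho \cite{CM1} handled any number of fast potentials, with unstable modes and threshold resonances. Their sequel \cite{CM2} removes the condition on the speeds from the decomposition at a fixed time, and from asymptotic completeness when there are no unstable modes. A nonlinear application is given in \cite{CM3}.

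In \cite{CM1,CM2} the coercivity of an approximate flow and the decomposition of arbitrary data are separate results, resting on two different linear systems. In \cite{CM1} the wave operators require a further argument with localized energies, and threshold resonances require a case analysis of Jost matrices. The present paper reproves the two main theorems of \cite{CM1}, Theorems 1.13 and 1.18 there. We use one linear system, no energy estimates and no case analysis. No result of \cite{CM1,CM2,P} is used, and the one-potential theory is proved from the beginning.

Several ideas are borrowed. The approximate flow, and the splitting of waves at the midpoints between the potentials, come from \cite{P,CM1}; our sharp cutoffs are the Hardy projections of \cite{CM1} seen in physical space. The idea of iterating a reflection--transmission system until it becomes small, which is what permits small relative speeds, is from \cite{CM2}. That paper also follows the coefficients of the decomposition in time. The generalized eigenfunctions are those of Buslaev--Perelman \cite{BP} and Krieger--Schlag \cite{KS}. We exclude their real poles by a Rellich-type argument familiar from resonance theory \cite{DZ}, and our use of compactness in Lemma \ref{lem:exp} is in the spirit of Enss \cite{E}. The decay estimates for one potential follow \cite{KS}; see \cite{Li} for the resonant case.

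\subsection{Organization and notations}
Section \ref{sec:one} treats one potential and Section \ref{sec:static} inverts the approximate flow. Section \ref{sec:AC} proves asymptotic completeness and Section \ref{sec:decay} the dispersive estimates.

We write $\hat f(k)=(2\pi)^{-1/2}\int e^{-ikx}f(x)\,dx$, $Jf(x)=f(-x)$, $1_\pm=1_{\{\pm x>0\}}$, $\norm{\cdot}_p=\norm{\cdot}_{L^p}$ and
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \underline e=\begin{pmatrix}1\\0\end{pmatrix}.
\]
The norm of a tuple is the sum of the norms of its entries. We assume $y_1>\dots>y_m$ and $v_1>\dots>v_m$, and set
\[
d(t)=\min_{\ell<m}\big(y_\ell(t)-y_{\ell+1}(t)\big),\qquad D(t)=y_1(t)-y_m(t),\qquad \delta_t(x)=\min_\ell|x-y_\ell(t)|.
\]
Their values at $t=0$ are denoted by $d,D,\delta$. Constants in $\lesssim$ may depend on the operators $\cH_\ell$ and the number $\nu_0$ below, and on Sobolev indices. Constants in $\lesssim_v$ may also depend on the velocities. Neither depends on time, positions or phases.

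\subsection{Main results}

\subsubsection{Assumptions on the potentials}
Let $\omega_\ell>0$ and
\[
\cH_\ell=H_0+\omega_\ell\sigma_3+V_\ell,\qquad V_\ell=\begin{pmatrix}U_\ell&-W_\ell\\ W_\ell&-U_\ell\end{pmatrix}.
\]
The functions $U_\ell,W_\ell$ are real, even and smooth, and they and all their derivatives are $O(e^{-\alpha|x|})$ for some $\alpha>0$. Thus $\sigma_3\cH_\ell$ is self-adjoint and $\sigma_1\cH_\ell\sigma_1=-\cH_\ell$. As in \cite{CM1} we assume:
\begin{itemize}
\item[(H1)] $\cH_\ell$ has no eigenvalue in its essential spectrum $(-\infty,-\omega_\ell]\cup[\omega_\ell,\infty)$.
\item[(H2)] Its nonzero eigenvalues are simple, finite in number, and real or imaginary.
\item[(H3)] $\ker\cH_\ell^n=\ker\cH_\ell^2$ for $n\geq2$.
\end{itemize}
Let $P_{d,\ell}$ be the Riesz projection onto the discrete spectrum, and let $P_{e,\ell}=I-P_{d,\ell}$. All we need from (H2) and (H3) is that $P_{d,\ell}$ has finite rank. Let $\Lambda\geq0$ bound the moduli of the imaginary parts of the eigenvalues of all the $\cH_\ell$.

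The Galilei transformations are
\[
\g_\ell(t)f(x)=e^{i\sigma_3(v_\ell x/2-v_\ell^2t/4+\omega_\ell t+\gamma_\ell)}f(x-y_\ell(t)),\qquad \g_\ell:=\g_\ell(0),
\]
with $\gamma_\ell\in\R$, and $V_\ell(t)=\g_\ell(t)V_\ell\g_\ell(t)^{-1}$. We have
\begin{equation}\label{eq:gal}
\g_\ell(t)e^{-it(H_0+\omega_\ell\sigma_3)}=e^{-itH_0}\g_\ell ,
\end{equation}
and $\g_\ell(t)e^{-it\cH_\ell}f$ solves \eqref{CTM} with only the $\ell$th potential present. The propagator $\mathcal U(t,\tau)$ of \eqref{CTM} preserves the form $\langle f,\sigma_3f'\rangle$, where $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product.

\subsubsection{The scattering space}
\begin{definition}\label{def:scat}
A solution $\psi$ is a \emph{scattering solution} if
\[
\lim_{t\to+\infty}\big\langle\psi(t),\sigma_3\g_\ell(t)e^{-it\cH_\ell}z\big\rangle=0\qquad\text{for all $\ell$ and all }z\in\Ran P_{d,\ell}.
\]
We denote by $P_c(t)$ the projection onto the values at time $t$ of the scattering solutions, along their orthogonal complement for the form $\langle f,\sigma_3f'\rangle$. Its existence is part of Theorem \ref{thm:AC}.
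\end{definition}

\subsubsection{The approximate flow}
Consider one operator $\cH=\cH_\ell$ and drop the index. Lemma \ref{lem:F} constructs the solution $\cF(x,k)$ of $\cH\cF=(k^2+\omega)\cF$ that behaves like $(e^{ikx}+r(k)e^{-ikx})\underline e$ at $-\infty$ and like $s(k)e^{ikx}\underline e$ at $+\infty$. With the matrix $\bF=[\cF,\sigma_1\cF]$, put
\begin{equation}\label{eq:G}
\hat G\hat a(x)=\frac1{\sqrt{2\pi}}\int\frac{\bF(-x,-k)}{s(-k)}\,\hat a(k)\,dk .
\end{equation}
Since $s$ can have isolated zeros, the integral is the $L^2$ limit of the integrals over $\{|k|<n,\ |s(k)|>1/n\}$. Call a pair $(a,b)$ of $L^2$ functions \emph{compatible} if
\begin{equation}\label{eq:comp}
\hat b(k)=s(k)\hat a(k)+r(k)\hat b(-k),\qquad \hat a(-k)=r(k)\hat a(k)+s(k)\hat b(-k).
\end{equation}
By \eqref{eq:unit} below the two relations are equivalent, and each of $a,b$ determines the other. Lemma \ref{lem:exp} shows that, for $a\in L^2$, the limit \eqref{eq:G} exists exactly when $a$ has a compatible partner $b$. The function $\hat G\hat a$ then resembles $a$ far to the left and $b$ far to the right.

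\begin{definition}\label{def:S}
We say that $\phi\in\Dom\cS$ if there are $w_0,\dots,w_m\in L^2$ such that $\hat w_1=\phi$ and $(\g_\ell^{-1}w_\ell,\g_\ell^{-1}w_{\ell-1})$ is compatible for $\cH_\ell$, for $1\leq\ell\leq m$. The $w_\ell$ are determined by $\phi$. We set $\phi_\ell=\hat w_\ell$ and
\[
\cS(t)\phi=\sum_{\ell=1}^m\g_\ell(t)e^{-it\cH_\ell}\hat G_\ell\big(\widehat{\g_\ell^{-1}w_\ell}\big)-\sum_{\ell=1}^{m-1}e^{-itH_0}w_\ell .
\]
\end{definition}

\subsubsection{Wave operators, asymptotic completeness and decay}
Let $\beta>0$ be the constant of Lemma \ref{lem:F}, chosen to work for all the $\cH_\ell$. Fix any $\nu_0>6\Lambda/\beta$. The following three theorems hold whenever
\begin{equation}\label{eq:sep}
\min_\ell(v_\ell-v_{\ell+1})\geq\nu_0,\qquad d\geq L,
\end{equation}
where $L\geq1$ depends only on $\nu_0$ and the $\cH_\ell$.

\begin{theorem}[Wave operators]\label{thm:W}
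For $\phi\in\Dom\cS$ and $z\in\Ran P_{d,\ell}$ there are unique solutions $\cT(t)\phi$ and $\mathfrak G_\ell(t)z$ of \eqref{CTM} such that, for $t\geq0$,
\begin{align*}
\norm{\cT(t)\phi-\cS(t)\phi}_{H^1}&\lesssim_v e^{-\beta d(t)/2}\norm{\cS(0)\phi}_2,\\
\norm{\mathfrak G_\ell(t)z-\g_\ell(t)e^{-it\cH_\ell}z}_{H^1}&\lesssim_v e^{-\beta d(t)/2}\norm z_2 .
\end{align*}
With $L^2$ norms on the left, the constants do not depend on the velocities.
\end{theorem}

\begin{theorem}[Asymptotic completeness]\label{thm:AC}
Every solution of \eqref{CTM} has a unique representation
\begin{equation}\label{eq:AC}
\psi(t)=\cT(t)\phi+\sum_{\ell=1}^m\mathfrak G_\ell(t)z_\ell,\qquad\phi\in\Dom\cS,\quad z_\ell\in\Ran P_{d,\ell},
\end{equation}
and $P_c(t)\psi(t)=\cT(t)\phi$ for $t\geq0$. If $\psi(0)\in H^n$ for an integer $n\geq0$, then $\psi(t)\in H^n$. Moreover, with $f=\cT(0)\phi$ and $1\leq\ell\leq m$,
\begin{align}
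\norm{\langle k\rangle^n\phi_\ell}_2&\lesssim_v\norm f_{H^n}\lesssim_v\norm{\psi(0)}_{H^n},\label{eq:Hn}\\
\norm{w_\ell}_1&\lesssim_v\norm f_1+e^{-\beta d/2}\norm f_2,\label{eq:L1}\\
\norm{(x-y_\ell)w_\ell}_1&\lesssim_v\norm{(D+\delta)f}_1+De^{-\beta d/2}\norm f_{H^1}.\label{eq:L1w}
\end{align}
\end{theorem}

\begin{theorem}[Dispersive estimates]\label{thm:decay}
For $t\geq\tau\geq0$ we have $P_c(t)\mathcal U(t,\tau)=\mathcal U(t,\tau)P_c(\tau)$. If $f\in\Ran P_c(\tau)$ and $\psi(t)=\mathcal U(t,\tau)f$, then
\[
\norm{\psi(t)}_2\lesssim\norm f_2,\qquad
\norm{\psi(t)}_\infty\lesssim_v\frac{\norm{\delta_\tau f}_2+\norm f_{H^1}}{\langle t-\tau\rangle^{1/2}}.
\]
Assume in addition that
\begin{itemize}
\item[(H4)] for every $\ell$, the equations $\cH_\ell\Phi=\pm\omega_\ell\Phi$ have no nonzero bounded solution.
\end{itemize}
Then, for every $\ell$,
\[
\norm{\frac{\psi(t)}{\langle x-y_\ell(t)\rangle}}_\infty\lesssim_v\frac{D+\tau}{\langle t-\tau\rangle^{1/2}(D+t)}\big(\norm f_1+\norm f_{H^1}\big)+\frac{\norm{\delta_\tau f}_1}{\langle t-\tau\rangle^{3/2}} .
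\]
\end{theorem}

\begin{remark}
With $\nu_0=1+6\Lambda/\beta$, Theorems \ref{thm:AC} and \ref{thm:decay} give Theorems 1.13 and 1.18 of \cite{CM1}. The localized $L^2$ norms used there control the right sides of \eqref{eq:L1} and \eqref{eq:L1w}, because $\norm f_1\lesssim\norm{(1+\delta)f}_2$ and $D$ is comparable to the largest gap. If there are no unstable modes, we may take $\Lambda=0$ and $\nu_0$ arbitrarily small. This recovers asymptotic completeness for stable models from \cite{CM2}. We do not treat the results of \cite{CM2} on unstable modes at small speeds.
\end{remark}

\begin{remark}
Four points in the statements of \cite{CM1} call for a convention.
\begin{enumerate}
\item The sign of the potentials in \eqref{CTM} is the one consistent with $\cH_\ell$, as in Section 7 there.
\item Definition \ref{def:S} takes the recursion for $\phi_\ell$ in the form of their Remark 1.6, which is the form their proofs use.
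\item The weight in \eqref{eq:L1w} is centred at $y_\ell$, as in their Theorem 4.2. Some centring is necessary, since the right side is translation invariant.
\item The test functions in Definition \ref{def:scat} carry the time evolution that they have in their Theorem 1.11. This makes no difference if all eigenvalues are real. Otherwise it is needed to keep exponentially decaying discrete modes out of the scattering space.
\end{enumerate}
\end{remark}

\subsection{Sketch of key ideas}
For one potential, two bounded operators $A^-$ and $A^+$ send a function to the free waves that it resembles on the left and on the right. We do not use $\phi$ as the unknown. We use a tuple $u=(u_1,\dots,u_m)$ of arbitrary $L^2$ functions, one for each potential, with the discrete modes included. This avoids all division by $s$.

Prescribing the superposition of the $u_\ell$, and asking neighbouring free waves to agree, gives $m$ equations for $m$ unknowns. They have the form $u-Nu=\text{data}$. Up to small errors, $N$ reflects and transmits waves between the potentials. Every step shifts the relative frequency in the same direction, and reflection is weak at high frequency, so a power of $N$ is small. Existence, uniqueness and the $L^2$ and weighted $L^1$ bounds all come from this fact. The Sobolev bounds follow because $A^\pm-I$ gains a derivative.

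The approximate flow is therefore invertible at every time. Variation of constants turns \eqref{CTM} into $\dot c=-B(t)c$ with $\int_0^\infty\norm{B}<\infty$. For such an equation $c(0)\mapsto c(\infty)$ is an isomorphism, and this is asymptotic completeness.

\section{Scattering theory for one potential}\label{sec:one}
In this section $\cH=\cH_0+V$ is one of the $\cH_\ell$, and $\cH_0=H_0+\omega\sigma_3$. Besides Paley--Wiener theory and interpolation, we use two standard results.
\begin{itemize}
\item \emph{The meromorphic Fredholm theorem} \cite[Appendix C]{DZ}. Let $T(k)$ be a meromorphic family of compact operators on a Banach space, over a connected open set, with principal parts of finite rank. If $I-T(k)$ is invertible at one point, then $(I-T(k))^{-1}$ is meromorphic.
\item \emph{Free asymptotics} \cite[Section IX.7]{RS}. For scalar $c\in L^2$, we have $\|1_-e^{it\partial_x^2}c\|_2\to\norm{1_{\{\pm k<0\}}\hat c}_2$ as $t\to\pm\infty$.
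\end{itemize}

\subsection{Generalized eigenfunctions}
\begin{lemma}\label{lem:F}
There are $0<\beta<\min(\alpha,\sqrt\omega)$ and solutions of $\cH\cF=(k^2+\omega)\cF$, holomorphic in $k$ near the strip $|\im k|\leq2\beta$, such that
\begin{gather}
\cF(x,k)=\big[1_-(x)\big(e^{ikx}+r(k)e^{-ikx}\big)+1_+(x)s(k)e^{ikx}\big]\underline e+\rho(x,k),\label{eq:F}\\
|r(k)|+|s(k)-1|\lesssim\langle k\rangle^{-1},\qquad|\rho_j(x,k)|\lesssim\langle k\rangle^{-j}e^{-2\beta|x|}\quad(j=1,2)\label{eq:Fb}
\end{gather}
in the strip. For real $k$ we have $\cF(x,-k)=\overline{\cF(x,k)}$ and
\begin{gather}
\cF(x,-k)=r(-k)\cF(x,k)+s(-k)\cF(-x,k),\label{eq:rel}\\
r(k)r(-k)+s(k)s(-k)=1,\qquad r(k)s(-k)+r(-k)s(k)=0.\label{eq:unit}
\end{gather}
\end{lemma}

\begin{proof}
Let $\epsilon=\frac14\min(\alpha,\sqrt\omega)$, and let $Y$ be the space of continuous functions with norm $\|e^{-\epsilon|x|}\Phi\|_\infty$. For $|\im k|<\epsilon$ put $\mu=\sqrt{k^2+2\omega}$, so that $\re\mu\geq((\re k)^2+\omega)^{1/2}$. With $q=V\cF$, consider the Lippmann--Schwinger equation
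\begin{equation}\label{eq:LS}
\cF_1=e^{ikx}+\frac1{2ik}\int e^{ik|x-y|}q_1(y,k)\,dy,\qquad\cF_2=\frac1{2\mu}\int e^{-\mu|x-y|}q_2(y,k)\,dy .
\end{equation}
It reads $(I-T(k))\cF=e^{ikx}\underline e$. The operator $T(k)$ is compact on $Y$ by Arzel\`a--Ascoli and has norm $O(1/|k|)$. Its only singularity is a simple pole at $0$, with residue of rank at most one. Hence \eqref{eq:LS} has a meromorphic $Y$-valued solution, bounded for large $|k|$. Splitting the first integral at $y=x$ gives \eqref{eq:F} with $\rho_2=\cF_2$ and
\[
s=1+\frac1{2ik}\int e^{-iky}q_1\,dy,\qquad r=\frac1{2ik}\int e^{iky}q_1\,dy,\qquad\rho_1=\int_{y/x>1}\frac{\sin k|x-y|}{k}\,q_1\,dy .
\]
Since $|q|\lesssim e^{-3\epsilon|y|}\norm\cF_Y$, we get
\begin{equation}\label{eq:rho}
|\rho_j(x,k)|\lesssim\langle k\rangle^{-j}e^{-3\epsilon|x|}\norm{\cF(\cdot,k)}_Y .
\end{equation}

Let $k\neq0$ be real. Suppose that a solution of $\cH\Phi=(k^2+\omega)\Phi$ equals $(a_\pm e^{\mp ikx}+b_\pm e^{\pm ikx})\underline e$ at $\pm\infty$, up to exponentially small terms. The equation has the form $\Phi''=M(x)\Phi$ with $M$ real and symmetric, so the flux $\im(\Phi^*\Phi')$ is constant. Comparing its limits at $\pm\infty$ gives
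\begin{equation}\label{eq:flux}
|a_+|^2+|a_-|^2=|b_+|^2+|b_-|^2 .
\end{equation}
In particular $|r|^2+|s|^2=1$ at real $k\neq0$ other than poles.

Suppose that $\cF$ has a pole of order $n\geq1$ at a real point $k_0$, possibly $k_0=0$. Multiply \eqref{eq:F} by $(k-k_0)^n$ and let $k\to k_0$ along the real axis. The bracket is bounded by $2$, so it disappears. By \eqref{eq:rho} the limit is a nonzero, exponentially decaying solution of $\cH\Phi=(k_0^2+\omega)\Phi$. This contradicts (H1).

Thus $\cF$ is holomorphic and bounded in $Y$ on a narrower strip, which defines $\beta$. The functions $r,s$ are bounded on $\R$, so they have no pole at $0$. Now \eqref{eq:Fb} follows. Conjugating \eqref{eq:LS} replaces $k$ by $-k$ for real $k$. Finally, the difference of the two sides of \eqref{eq:rel} has $a_\pm=0$, and so $b_\pm=0$ by \eqref{eq:flux}. The equalities $b_\pm=0$ are \eqref{eq:unit}, and the difference vanishes by (H1).
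\end{proof}

\subsection{The left and right free waves}
Define $A^\pm$, initially on $C_c^\infty$, by
\[
\widehat{A^-f}(k)=\frac1{\sqrt{2\pi}}\int\sigma_3\bF(x,-k)\sigma_3f(x)\,dx,\qquad A^+=JA^-J.
\]
Let $\mathsf r,\mathsf s$ be the Fourier multipliers with symbols $r(-k),s(-k)$. Throughout, $X$ denotes any of
\[
L^2,\qquad L^1,\qquad L^1\big((1+|x|/D)\,dx\big),
\]
and all bounds are uniform in $D\geq1$. Convolution with $\kappa$ has norm at most $\norm{(1+|x|)\kappa}_1$ on $X$. Call an integral operator $K$ \emph{localized} if $\|e^{2\beta|x|}K(x,y)\|_{L^2_x}\lesssim e^{-2\beta|y|}$. Such an operator is Hilbert--Schmidt, and
\begin{equation}\label{eq:loc}
\|e^{\beta|x|}Kf\|_X\lesssim\|e^{2\beta|x|}Kf\|_2\lesssim\|e^{-2\beta|x|}f\|_1\lesssim\|e^{-\beta|x|}f\|_X .
\end{equation}

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item[(a)] The operators $A^\pm$ are bounded on $X$, and $1_\pm(A^\pm-I)$ are localized. There is a localized $K$ such that
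\begin{equation}\label{eq:A}
A^-f=1_-f+\mathsf s\,1_+f+\mathsf r\,J1_-f+Kf .
\end{equation}
\item[(b)] $A^\pm\cH=\cH_0A^\pm$ on $H^2$, and $A^\pm e^{-it\cH}=e^{-it\cH_0}A^\pm$.
\item[(c)] For $\eta\in\{0,\beta\}$ and integers $n\geq0$, $\norm{e^{\pm\eta x}(A^\pm-I)f}_{H^{n+1}}\lesssim\norm f_{H^n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $A^-$.

(a) Inserting \eqref{eq:F} gives \eqref{eq:A}, with $K(x,y)=\frac1{2\pi}\int e^{ikx}(\rho_1-\sigma_1\rho_2)(y,-k)\,dk$. By \eqref{eq:Fb} and Paley--Wiener, $K$ is localized, and $\mathsf r$ and $\mathsf s-I$ are convolutions with functions in $e^{-2\beta|x|}L^2$. Since $|x-y|=|x|+|y|$ for $x<0<y$, the operator
\[
1_-(A^--I)=1_-(\mathsf s-I)1_++1_-\mathsf r\,1_+J+1_-K
\]
is localized.

(b) Integrate by parts. The matrix $\bF$ is symmetric, $\sigma_3\cH$ is real and symmetric, and $\cH\bF=(k^2+\omega)\bF\sigma_3$.

(c) Let $f\in C_c^\infty$ and $h=(A^--I)f$. By (a), $h\in e^{-2\beta|x|}L^2$ and $\norm{e^{-\eta x}h}_2\lesssim\norm f_2$. By \eqref{eq:LS},
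\[
\sqrt{2\pi}\,k\,\hat h(-k)=\frac1{2i}\int q_1(y,k)\int_0^\infty e^{ikx}\big(f(y+x)+f(y-x)\big)\,dx\,dy-k\,\sigma_1\!\int\rho_2(x,k)f(x)\,dx .
\]
Take $L^2$ norms on the line $\im k=\eta$. The inner integral has norm $\lesssim\norm f_2$ by Plancherel, uniformly in $y$, and $\sup_k|q_1(y,k)|$ is integrable in $y$. The last term is $O(\langle k\rangle^{-1}\norm f_2)$. This proves (c) for $n=0$. By (b),
\[
\cH_0h=(A^--I)\cH f+Vf,
\]
so elliptic regularity passes from $n$ to $n+2$. Odd $n$ follow by interpolation.
\end{proof}

\subsection{The eigenfunction expansion}
Put $Af=(A^-f,A^+f)$. Let $\mathcal C\subset L^2\times L^2$ be the closed space of compatible pairs; it is invariant under $e^{-it\cH_0}$. By \eqref{eq:rel}, $A$ maps $L^2$ into $\mathcal C$. Define
\begin{equation}\label{eq:E}
\begin{aligned}
E(a,b)&=\tfrac12\sigma_3\big[(A^-)^*\sigma_3a+(A^+)^*\sigma_3b\big]\\
&=\frac1{2\sqrt{2\pi}}\int\big[\bF(x,k)\hat a(k)+\bF(-x,k)\hat b(-k)\big]\,dk .
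\end{aligned}
\end{equation}

\begin{lemma}\label{lem:exp}
We have $AE=I$ on $\mathcal C$, $EA=P_e$ and $\ker A=\Ran P_d$. For $a\in L^2$, the limit $\hat G\hat a$ exists if and only if $(a,b)\in\mathcal C$ for some $b$, and then $\hat G\hat a=E(a,b)$.
\end{lemma}

\begin{proof}
Taking adjoints in Lemma \ref{lem:A}(b) gives $Ee^{-it\cH_0}=e^{-it\cH}E$. By \eqref{eq:F} and \eqref{eq:comp}, the plane wave part of the integrand in \eqref{eq:E} equals $e^{ikx}\hat a(k)+e^{-ikx}\hat a(-k)$ for $x<0$. For $x>0$ it equals the same expression with $b$. The terms containing $\rho$ are Hilbert--Schmidt. Hence $E(a,b)-1_-a-1_+b$ is a compact operator on $\mathcal C$.

By Lemma \ref{lem:A}(a), $(a,b)\mapsto1_-(A^-E(a,b)-a)$ is then compact as well. Apply it to $e^{-it\cH_0}(a,b)$, which tends weakly to zero. For $c=A^-E(a,b)-a$ we get $\|1_-e^{-it\cH_0}c\|_2\to0$ as $t\to\pm\infty$. The free asymptotics force $c=0$. Likewise $A^+E(a,b)=b$.

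If $Az=0$, then
\begin{equation}\label{eq:z}
z=-1_-(A^--I)z-1_+(A^+-I)z .
\end{equation}
So the identity is compact on $\ker A$, and $\ker A$ has finite dimension. It is invariant under $e^{-it\cH}$, hence spanned by generalized eigenvectors, and (H1) gives $\ker A\subset\Ran P_d$. The reverse inclusion holds because $\cH_0$ has no eigenvalues.

Next, $e^{-it\cH}P_dE(a,b)=P_dEe^{-it\cH_0}(a,b)\to0$ as $t\to\pm\infty$. In finite dimension, no nonzero orbit of a linear group tends to zero in both directions. Thus $P_dE=0$ on $\mathcal C$. Since $f-EAf\in\ker A$, we conclude that $EA=P_e$.

Finally, given $a\in L^2$, define a measurable function $\hat b$ by the second relation in \eqref{eq:comp}. Truncating $\hat a,\hat b$ to the symmetric set $\{|k|<n,\ |s|>1/n\}$ gives $(a_n,b_n)\in\mathcal C$. By \eqref{eq:rel} and \eqref{eq:unit}, the sum of the integrand of \eqref{eq:G} at $k$ and at $-k$ is the integrand of \eqref{eq:E}. So the truncated integral \eqref{eq:G} is $E(a_n,b_n)$. As $E$ is an isomorphism of $\mathcal C$ onto $\Ran P_e$, it converges exactly when $\hat b\in L^2$.
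\end{proof}

We record two consequences. By \eqref{eq:z} and \eqref{eq:loc}, $e^{\beta|x|}z\in L^2$ for $z\in\Ran P_d$. Also $\sigma_3P_e=\sigma_3EA$ is self-adjoint. Hence $\Ran P_e$ and $\Ran P_d$ are orthogonal for $\langle f,\sigma_3f'\rangle$, and this form is nondegenerate on $\Ran P_d$.

\subsection{Schr\"odinger flows}
\begin{lemma}\label{lem:flow}
For integers $n\geq0$,
\[
\norm{e^{-it\cH}P_ef}_{H^n}\lesssim\norm f_{H^n},\qquad\norm{e^{-it\cH}P_ef}_\infty\lesssim|t|^{-1/2}\norm f_1 .
\]
Under \textup{(H4)}, also $\norm{\langle x\rangle^{-1}e^{-it\cH}P_ef}_\infty\lesssim|t|^{-3/2}\norm{\langle x\rangle f}_1$.
\end{lemma}

\begin{proof}
We have $e^{-it\cH}P_e=Ee^{-it\cH_0}A$. The operator $A$ is bounded on $L^2$ and $L^1$, so $E$ is bounded on $L^2$ and $L^\infty$. This gives the $L^2$ and $L^\infty$ bounds. Commuting with powers of $\cH$ and interpolating gives the $H^n$ bound.

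For the last bound, let $\mathcal W$ be the Banach algebra of Fourier transforms of finite measures. Then $|\int e^{\pm itk^2}h\,dk|\lesssim|t|^{-1/2}\norm h_{\mathcal W}$ for integrable $h$. If $h(0)=0$, then $h(k)/k=\int_0^1h'(\theta k)\,d\theta$, so $\norm{h/k}_{\mathcal W}\leq\norm{h'}_{\mathcal W}$.

Let $f\in C_c^\infty$ and $(a,b)=Af$. The functions $\hat a,\hat b$ and their derivatives decay rapidly, by Lemma \ref{lem:A}(a),(b). By \eqref{eq:E}, each component of $e^{-it\cH}P_ef(x)$ is a finite sum of integrals $\int e^{\pm itk^2}gh\,dk$ with bounded prefactors. Here $g$ is an entry of $\bF(\pm x,k)$, and $h$ is a component of $\hat a(k)$ or $\hat b(-k)$. By \eqref{eq:Fb} and Cauchy's estimates, $r$, $s-1$ and $\rho(x,\cdot)$ are bounded in $H^2_k$, so $\norm{g'}_{\mathcal W}\lesssim\langle x\rangle$. By Lemma \ref{lem:A}(a), $\norm{h'}_{\mathcal W}\lesssim\norm{\langle x\rangle f}_1$. Under (H4) the bounded solution $\cF(\cdot,0)$ vanishes, so $g(0)=h(0)=0$. Therefore
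\[
\Big|\int e^{\pm itk^2}gh\,dk\Big|=\frac1{2|t|}\Big|\int e^{\pm itk^2}\Big(g'\frac hk+\frac gkh'-\frac gk\frac hk\Big)dk\Big|\lesssim|t|^{-3/2}\norm{g'}_{\mathcal W}\norm{h'}_{\mathcal W}.\qedhere
\]
\end{proof}

\section{Invertibility of the approximate flow}\label{sec:static}

\subsection{Matched tuples}
Put $A_\ell^\pm(t)=\g_\ell(t)A_\ell^\pm\g_\ell(t)^{-1}$. A tuple $u\in(L^2)^m$ is \emph{matched} at time $t$ if
\[
A_\ell^-(t)u_\ell=A_{\ell+1}^+(t)u_{\ell+1}\qquad(1\leq\ell<m).
\]
Let $\cM(t)$ be the closed space of such tuples. For $u\in\cM(t)$ and every $\ell$,
\begin{equation}\label{eq:Sigma}
\Sigma(t)u:=\sum_{j=1}^mu_j-\sum_{j=1}^{m-1}A_j^-(t)u_j=u_\ell+Q_\ell(t)u,
\end{equation}
where, for any tuple $u$,
\[
Q_\ell(t)u:=\sum_{j<\ell}\big(I-A_j^-(t)\big)u_j+\sum_{j>\ell}\big(I-A_j^+(t)\big)u_j .
\]

\begin{lemma}\label{lem:Q}
For $t\geq0$ and integers $n\geq0$,
\begin{align}
\norm{Q_\ell(t)u}_{H^{n+1}}&\lesssim_v\norm u_{H^n},\label{eq:Q1}\\
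\norm{\sech\big(\beta(x-y_\ell(t))\big)Q_\ell(t)u}_{H^{n+1}}&\lesssim_ve^{-\beta d(t)}\norm u_{H^n}.\label{eq:Q2}
\end{align}
With $L^2$ norms on both sides, the constants do not depend on the velocities.
\end{lemma}

\begin{proof}
The maps $\g_j(t)^{\pm1}$ are unitary on $L^2$ and have norm $\lesssim_v1$ on $H^n$. So \eqref{eq:Q1} is Lemma \ref{lem:A}(c) with $\eta=0$. For \eqref{eq:Q2} use $\eta=\beta$. If $j<\ell$, then $\sech(\beta(x-y_\ell(t)))e^{\beta(x-y_j(t))}$ and all its derivatives are $O(e^{-\beta d(t)})$. The case $j>\ell$ is symmetric.
\end{proof}

\subsection{The decomposition at a fixed time}
Write $\cM$, $\Sigma$, $Q_\ell$ and $\tA_\ell^\pm$ for $\cM(0)$, $\Sigma(0)$, $Q_\ell(0)$ and $A^\pm_\ell(0)$.

\begin{proposition}\label{prop:main}
For every $\nu_0>0$ there is $L$ such that, under \eqref{eq:sep}, $\Sigma:\cM\to L^2$ is an isomorphism. If $f=\Sigma u$, then
\begin{gather*}
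\norm u_2\lesssim\norm f_2,\qquad\norm u_1\lesssim\norm f_1,\qquad\norm{(D+\delta)u}_1\lesssim\norm{(D+\delta)f}_1,\\
\norm u_{H^n}\lesssim_v\norm f_{H^n}\quad(n\geq0).
\end{gather*}
\end{proposition}

\begin{proof}
Translate so that $y_1=0$; this changes only the phases. Then $D+\delta$ is comparable to $D+|x|$, and $\g_\ell^{\pm1}$ have norm at most $2$ on $X$.

\smallskip\noindent\textbf{Step 1 (A square system).}
Let $c_\ell=(y_\ell+y_{\ell+1})/2$ for $1\leq\ell<m$, and let $c_0=+\infty$, $c_m=-\infty$. Divide the line into
\[
I_\ell^-=(-\infty,c_\ell),\qquad I_\ell=(c_\ell,c_{\ell-1}),\qquad I_\ell^+=(c_{\ell-1},\infty).
\]
Thus $I_1^+$ and $I_m^-$ are empty. Define a bounded operator $N$ on $X^m$ by
\[
(Nu)_\ell=\begin{cases}
\tA_{\ell+1}^+u_{\ell+1}+(I-\tA_\ell^-)u_\ell&\text{on }I_\ell^-,\\
-Q_\ell u&\text{on }I_\ell,\\
\tA_{\ell-1}^-u_{\ell-1}+(I-\tA_\ell^+)u_\ell&\text{on }I_\ell^+ .
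\end{cases}
\]
Then
\begin{equation}\label{eq:system}
u\text{ is matched and }\Sigma u=f\quad\Longleftrightarrow\quad u-Nu=(1_{I_\ell}f)_{\ell=1}^m .
\end{equation}
Indeed, the $\ell$th equation on $I_\ell^-$ and the $(\ell+1)$st on $I_{\ell+1}^+$ are the $\ell$th matching condition on two complementary half-lines. Given these, \eqref{eq:Sigma} shows that the $\ell$th equation on $I_\ell$ says $\Sigma u=f$ there. It remains to show that a power of $N$ is small.

\smallskip\noindent\textbf{Step 2 (Up to small errors, $N$ reflects and transmits).}
Let $\varepsilon=e^{-\beta d/2}$. The half-lines $I_\ell^\pm$ are at distance at least $d/2$ from $y_\ell$. By Lemma \ref{lem:A}(a) and \eqref{eq:loc},
\begin{equation}\label{eq:small}
1_{I_\ell^\pm}(\tA_\ell^\pm-I)=O(\varepsilon)\quad\text{as operators on }X .
\end{equation}
Split a tuple into its central part $\pi u=(1_{I_\ell}u_\ell)_\ell$ and its tails $\Theta u=(p_\ell^\pm)_{\ell,\pm}$, where
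\[
p_\ell^+=\g_\ell^{-1}1_{I_\ell^+}u_\ell,\qquad p_\ell^-=J\g_\ell^{-1}1_{I_\ell^-}u_\ell .
\]
The tails are supported in $x\geq d/2$, and $\norm u_X\lesssim\norm{\pi u}_X+\norm{\Theta u}_X$. Since $I_\ell\subset I_j^-$ for $j<\ell$ and $I_\ell\subset I_j^+$ for $j>\ell$, \eqref{eq:small} gives
\begin{equation}\label{eq:piN}
\pi N=O(\varepsilon).
\end{equation}

Suppose that $\pi u=0$ and $\norm u_X\leq1$, so that $\g_\ell^{-1}u_\ell=p_\ell^++Jp_\ell^-$. For $\ell<m$ the complement of $I_{\ell+1}^+$ is $I_\ell^-$. Use \eqref{eq:small} twice, and then \eqref{eq:A} and \eqref{eq:loc}:
\[
1_{I_{\ell+1}^+}(Nu)_{\ell+1}=\tA_\ell^-u_\ell-1_{I_\ell^-}u_\ell+O(\varepsilon)=\g_\ell\big(\mathsf s_\ell p_\ell^++\mathsf r_\ell p_\ell^-\big)+O(\varepsilon).
\]
Symmetrically, $1_{I_{\ell-1}^-}(Nu)_{\ell-1}=\g_\ell J(\mathsf s_\ell p_\ell^-+\mathsf r_\ell p_\ell^+)+O(\varepsilon)$ for $\ell>1$. Thus
\begin{equation}\label{eq:N0}
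\Theta N(I-\pi)=N_0\Theta+O(\varepsilon),
\end{equation}
where $N_0$ acts on $X^{2m}$ by $(N_0p)_1^+=(N_0p)_m^-=0$ and
\[
(N_0p)_{\ell\pm1}^\pm=\Gamma_\ell^\pm\big(\mathsf s_\ell p_\ell^\pm+\mathsf r_\ell p_\ell^\mp\big),\qquad\Gamma_\ell^+=\g_{\ell+1}^{-1}\g_\ell,\qquad\Gamma_\ell^-=J\g_{\ell-1}^{-1}\g_\ell J .
\]

\smallskip\noindent\textbf{Step 3 (Powers of $N_0$).}
Every $\Gamma_\ell^\pm$ has the form
\[
\Gamma f(x)=e^{i\sigma_3(\theta+\xi x)}f(x-\eta),\qquad\theta\in\R,\quad|\eta|\leq D,\quad\xi=\tfrac12|v_\ell-v_{\ell\pm1}|\geq\tfrac12\nu_0 .
\]
In particular it has norm at most $2$ on $X$. The key point is that $\xi$ is positive for both signs.

Let $n=hm$ with $h\geq1$ an integer. The entries of $N_0^n$ are sums of at most $2^n$ words $\Gamma_nM_n\cdots\Gamma_1M_1$, in which each $M_i$ is a reflection $\mathsf r_\ell$ or a transmission $\mathsf s_\ell$. Consecutive transmissions move the index $\ell$ in one direction, so there cannot be $m$ of them in a row. Hence each word contains at least $h$ reflections.

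Commute the $\Gamma_i$ to the left. On the two components of $\mathbb C^2$, the word becomes $\Gamma_n\cdots\Gamma_1$ times the multiplier with symbol
\[
\mathfrak m(k)=\prod_{i=1}^nM_i(k\pm\zeta_i),\qquad\zeta_i=\xi_1+\dots+\xi_{i-1},
\]
where $M_i(\cdot)$ is the symbol of $M_i$. The points $\mp\zeta_i$ are $\nu_0/2$-separated. Among $h$ of them that belong to reflections, the $j$th nearest to $\re k$ is therefore at distance at least $(j-1)\nu_0/4$. By \eqref{eq:Fb},
\[
|\mathfrak m(k)|\leq C^n\,\frac{(4/\nu_0)^{h-1}}{(h-1)!}\sum_{i=1}^n\langle\re k\pm\zeta_i\rangle^{-1}\qquad(|\im k|\leq2\beta).
\]
The convolution kernel $\kappa$ of $\mathfrak m$ satisfies $\norm{(1+|x|)\kappa}_1\lesssim\norm{\mathfrak m}_{H^2}$. Cauchy's estimates now give
\begin{equation}\label{eq:fact}
\norm{N_0^{hm}}_{X^{2m}\to X^{2m}}\leq\frac{C_0^h}{(h-1)!},
\end{equation}
with $C_0$ depending only on $\nu_0$ and the $\cH_\ell$.

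\smallskip\noindent\textbf{Step 4 (Conclusion).}
By \eqref{eq:piN} and \eqref{eq:N0}, $\Theta N^2=N_0\Theta N+O(\varepsilon)$. Iterating,
\[
\norm{N^{n+1}}\lesssim\norm{\Theta N^{n+1}}+\norm{\pi N^{n+1}}\leq C\norm{N_0^n}+C_n\varepsilon .
\]
Choose first $n$ by \eqref{eq:fact}, and then $L$, so that $\norm{N^{n+1}}\leq\frac12$ for all three spaces $X$. Then $(I-N)^{-1}=\sum_jN^j$ is bounded on each $X^m$. By \eqref{eq:system}, $\Sigma$ is bijective and the first three estimates hold. The Sobolev estimates follow by induction on $n$ from $u_\ell=f-Q_\ell u$ and \eqref{eq:Q1}.
\end{proof}

Moving the origin of time to $\tau\geq0$ replaces $y_\ell$ by $y_\ell(\tau)$, changes the phases, and preserves \eqref{eq:sep}. So the proposition holds for every $\Sigma(\tau)$, with the same constants.

\section{Proof of asymptotic completeness}\label{sec:AC}
Put $\lambda=\beta\nu_0/6$. Then $\lambda>\Lambda$ and
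\begin{equation}\label{eq:d}
\beta d(t')\geq\beta d(t)+6\lambda(t'-t)\qquad(t'\geq t\geq0).
\end{equation}
Let $\cM^n=\cM\cap(H^n)^m$. For $u\in\cM$ define $u(t)=\bU(t)u$ by
\[
u_\ell(t)=\g_\ell(t)e^{-it\cH_\ell}\g_\ell^{-1}u_\ell .
\]
By Lemma \ref{lem:A}(b) and \eqref{eq:gal}, $A_\ell^\pm(t)u_\ell(t)=e^{-itH_0}\tA_\ell^\pm u_\ell$. Hence $\bU(t)$ maps $\cM$ onto $\cM(t)$. Set $\bS(t)=\Sigma(t)\bU(t)$. By Lemma \ref{lem:flow} and Proposition \ref{prop:main}, $\bS(t):\cM^n\to H^n$ is an isomorphism, and in $H^n$ norms
\begin{equation}\label{eq:Sb}
\norm{\bU(t)^{\pm1}}+\norm{\bS(t)^{\pm1}}\lesssim_ve^{\lambda t}\qquad(t\geq0).
\end{equation}
In this section, estimates between $L^2$ norms hold with constants independent of the velocities.

To return to Definition \ref{def:S}, put
\[
w_\ell=\tA_\ell^-u_\ell,\qquad w_0=\tA_1^+u_1,\qquad\phi=\hat w_1,\qquad z_\ell=P_{d,\ell}\g_\ell^{-1}u_\ell .
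\]
By Lemma \ref{lem:exp}, $u\mapsto(\phi,z_1,\dots,z_m)$ is a bijection of $\cM$ onto $\Dom\cS\times\prod_\ell\Ran P_{d,\ell}$, and
\begin{equation}\label{eq:dict}
\bS(t)u=\cS(t)\phi+\sum_\ell\g_\ell(t)e^{-it\cH_\ell}z_\ell .
\end{equation}
Let $\cM_e$ be the subspace on which all $z_\ell$ vanish. The projection $\mathbf Pu=(\g_\ell P_{e,\ell}\g_\ell^{-1}u_\ell)_\ell$ maps $\cM$ onto $\cM_e$ without changing $\phi$, and it is bounded on $\cM^n$.

\subsection{Variation of constants}
Each $u_\ell(t)$ solves its one-potential equation, and the remaining terms of $\bS(t)u$ are free waves. By \eqref{eq:Sigma}, therefore,
\begin{equation}\label{eq:Seq}
\Big(i\partial_t-H_0-\sum_\ell V_\ell(t)\Big)\bS(t)u=-\sum_\ell V_\ell(t)Q_\ell(t)\bU(t)u .
\end{equation}
So for $c\in C^1([0,\infty),\cM^2)$, the function $\bS(t)c(t)$ solves \eqref{CTM} if and only if
\[
\dot c=-B(t)c,\qquad B(t)=i\,\bS(t)^{-1}\sum_\ell V_\ell(t)Q_\ell(t)\bU(t).
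\]
The family $B(t)$ is strongly continuous on each $\cM^n$. As $\beta<\alpha$, \eqref{eq:Q2} and \eqref{eq:Sb} give
\[
\norm{B(t)}_{\cM^n\to\cM^{n+1}}\lesssim_ve^{2\lambda t-\beta d(t)},
\]
which is integrable by \eqref{eq:d}. Hence the equation
\[
Z(t)=I+\int_t^\infty B(t')Z(t')\,dt'
\]
is solved on each $\cM^n$ by its Dyson series. The operator $Z(t)$ is invertible: its inverse is the same series with $-B$ in place of $B$ and the factors in reverse order. Both have norm at most $\exp\int_0^\infty\norm B$.

Define $\bT(t)=\bS(t)Z(t)$. Then $\bT(t)u$ solves \eqref{CTM} for $u\in\cM^2$. The same holds for $u\in\cM$, since $\cM^2=\Sigma^{-1}H^2$ is dense. Moreover,
\begin{equation}\label{eq:Tiso}
\bT(t):\cM^n\to H^n\text{ is an isomorphism},\qquad\norm{\bT(t)^{\pm1}}\lesssim_ve^{\lambda t}.
\end{equation}
The remainder $R(t)=\bT(t)u-\bS(t)u=\bS(t)\int_t^\infty BZu\,dt'$ satisfies, by \eqref{eq:d},
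\begin{equation}\label{eq:R}
\norm{R(t)}_{H^{n+1}}\lesssim_ve^{3\lambda t-\beta d(t)}\norm u_{H^n}\leq e^{-\beta d(t)/2}\norm u_{H^n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Let $\cT(t)\phi=\bT(t)u$, where $u\in\cM_e$ corresponds to $\phi$. Let $\mathfrak G_\ell(t)z=\bT(t)u$, where $u$ has $\g_\ell z$ as its only nonzero entry. The estimates follow from \eqref{eq:dict}, \eqref{eq:R} and $\norm u_2\lesssim\norm{\Sigma u}_2$. By \eqref{eq:Tiso}, the difference of two solutions obeying the same estimate is $\bT(t)u'$ for some $u'\in\cM$, and $\norm{u'}_2=O(e^{\lambda t-\beta d(t)/2})$. Letting $t\to\infty$ gives $u'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AC}}
By \eqref{eq:Tiso}, every solution is $\psi(t)=\bT(t)u$ for exactly one $u\in\cM$. This is \eqref{eq:AC}. The same statement gives the persistence of $H^n$ regularity. Since $f=\bT(0)\mathbf Pu$ and $w_\ell=\tA_\ell^-(\mathbf Pu)_\ell$, it also gives \eqref{eq:Hn}, by Lemma \ref{lem:A}(c).

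\smallskip\noindent\textbf{The projection $P_c$.}
Let $z\in\Ran P_{d,\ell}$ and $z(t)=\g_\ell(t)e^{-it\cH_\ell}z$. Write $\psi(t)=u_\ell(t)+Q_\ell(t)u(t)+R(t)$. The pairing $\langle u_\ell(t),\sigma_3z(t)\rangle$ is constant and equals $\langle z_\ell,\sigma_3z\rangle$. Also $\|e^{\beta|x-y_\ell(t)|}z(t)\|_2=O(e^{\lambda t})$. So \eqref{eq:Q2}, \eqref{eq:R} and \eqref{eq:d} give
\[
\lim_{t\to\infty}\langle\psi(t),\sigma_3z(t)\rangle=\langle z_\ell,\sigma_3z\rangle .
\]
By Theorem \ref{thm:W} and \eqref{eq:Tiso}, the conserved quantity $\langle\psi(t),\sigma_3\mathfrak G_\ell(t)z\rangle$ has the same limit, and hence equals it. The form is nondegenerate on $\Ran P_{d,\ell}$, so the following are equivalent:
\begin{itemize}
\item $\psi$ is a scattering solution;
\item all $z_\ell$ vanish;
\item $\psi(t)$ is $\sigma_3$-orthogonal to all $\mathfrak G_\ell(t)z$.
\end{itemize}
The $\mathfrak G_\ell(t)z$ span a finite-dimensional space. It is therefore the $\sigma_3$-orthogonal complement of $\bT(t)\cM_e$. Thus
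\begin{equation}\label{eq:Pc}
P_c(t)=\bT(t)\mathbf P\,\bT(t)^{-1},\qquad P_c(t)\psi(t)=\cT(t)\phi .
\end{equation}

\smallskip\noindent\textbf{The $L^1$ estimates.}
Now let $u\in\cM_e$ and $f=\bT(0)u=\Sigma u+R(0)$. By \eqref{eq:Seq},
\[
i\partial_tR=H_0R+\sum_\ell F_\ell,\qquad F_\ell(t)=V_\ell(t)\big(R(t)+Q_\ell(t)u(t)\big).
\]
Since $R(t)\to0$ in $L^2$, we have $R(0)=\sum_\ell R_\ell$ with $R_\ell=i\int_0^\infty e^{itH_0}F_\ell(t)\,dt$. Let $j\in\{1,2\}$. By \eqref{eq:Q2}, \eqref{eq:R} and \eqref{eq:Tiso},
\[
\norm{\langle x-y_\ell(t)\rangle^jF_\ell(t)}_{H^j}\lesssim_ve^{-\beta d(t)/2}\norm f_{H^{j-1}} .
\]
Commuting $x$ through the free flow gives
\[
\norm{\langle x-y_\ell\rangle^je^{itH_0}F_\ell(t)}_2\lesssim_v\langle t\rangle^{2j}\norm{\langle x-y_\ell(t)\rangle^jF_\ell(t)}_{H^j}.
\]
Integrate in $t$ and apply Cauchy--Schwarz in $x$ to obtain
\[
\norm{\langle x-y_\ell\rangle^{j-1}R_\ell}_1\lesssim_ve^{-\beta d/2}\norm f_{H^{j-1}} .
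\]
Proposition \ref{prop:main}, applied to $\Sigma u=f-R(0)$, now yields
\begin{equation}\label{eq:uL1}
\begin{aligned}
\norm u_1&\lesssim_v\norm f_1+e^{-\beta d/2}\norm f_2,\\
\norm{(D+\delta)u}_1&\lesssim_v\norm{(D+\delta)f}_1+De^{-\beta d/2}\norm f_{H^1}.
\end{aligned}
\end{equation}
By Lemma \ref{lem:A}(a), $w_\ell=\tA_\ell^-u_\ell$ obeys the same bounds. Since $|x-y_\ell|\leq D+\delta$, this proves \eqref{eq:L1} and \eqref{eq:L1w}.\qed

\section{Proof of the dispersive estimates}\label{sec:decay}
The commutation relation follows from \eqref{eq:Pc} and $\mathcal U(t,\tau)=\bT(t)\bT(\tau)^{-1}$.

For the estimates, take first $\tau=0$. Then $\psi(t)=\bS(t)u+R(t)$ with $u\in\cM_e$. On $\cM_e$ the flow $\bU(t)$ is uniformly bounded in $H^n$, by Lemma \ref{lem:flow}. With \eqref{eq:Tiso} and \eqref{eq:R} this gives
\begin{equation}\label{eq:a}
\norm{\psi(t)}_2\lesssim\norm f_2,\qquad\norm{\psi(t)}_\infty\lesssim\norm{\psi(t)}_{H^1}\lesssim_v\norm f_{H^1}.
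\end{equation}
Apply Lemma \ref{lem:flow} to the $u_\ell(t)$, and the free dispersive estimate to the $e^{-itH_0}w_\ell$. Bound $R(t)$ by \eqref{eq:R} and Sobolev embedding. By \eqref{eq:uL1},
\begin{equation}\label{eq:b}
\norm{\psi(t)}_\infty\lesssim_vt^{-1/2}\big(\norm f_1+e^{-\beta d/2}\norm f_2\big).
\end{equation}
Under (H4) we claim that
\begin{equation}\label{eq:c}
\norm{\langle x-y_\ell(t)\rangle^{-1}\psi(t)}_\infty\lesssim_vt^{-3/2}\big(\norm{(D+\delta)f}_1+De^{-\beta d/2}\norm f_{H^1}\big).
\end{equation}
Where $|x-y_\ell(t)|\geq d(t)/2$, this follows from \eqref{eq:b}, because $d(t)\geq\nu_0t$. Where $|x-y_\ell(t)|\leq d(t)/2$, the estimates \eqref{eq:Q2} and \eqref{eq:R} give
\[
|\psi(t,x)-u_\ell(t,x)|\lesssim_ve^{-\beta d(t)/2}\norm f_2 .
\]
There \eqref{eq:c} follows from the last estimate of Lemma \ref{lem:flow} and \eqref{eq:uL1}.

Now move the origin of time to $\tau$; this does not change the scattering solutions. Then \eqref{eq:a}--\eqref{eq:c} hold with $t-\tau$, $d(\tau)$, $D(\tau)$, $\delta_\tau$ in place of $t,d,D,\delta$ on the right sides. Combining \eqref{eq:a} and \eqref{eq:b},
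\begin{equation}\label{eq:e}
\norm{\psi(t)}_\infty\lesssim_v\langle t-\tau\rangle^{-1/2}\big(\norm f_1+\norm f_{H^1}\big).
\end{equation}
Since $\norm f_1\lesssim\norm{(1+\delta_\tau)f}_2$, this gives the $L^\infty$ estimate of Theorem \ref{thm:decay}.

For the weighted estimate there are two cases. If $t-\tau\leq D+\tau$, then $(D+\tau)/(D+t)\geq\frac12$, and \eqref{eq:e} suffices. Otherwise $t-\tau\geq1$ and $D+t\leq2(t-\tau)$. As $D(\tau)\lesssim_vD+\tau$, the estimate then follows from \eqref{eq:c}.\qed

\end{document}
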